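# Distance selection without a decision procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang and Zhao that the $k$-th smallest distance among $n$ points in the plane can be found deterministically in $O(n^{4/3}\log n)$ time. The algorithm is a single loop. It uses no decision procedure, expanders, parametric search or decision trees. Its only tools are cuttings, $\varepsilon$-approximations for one fixed $\varepsilon$, and linear-time selection.

## 1. Introduction

We reprove the following theorem.

**Theorem** (Wang and Zhao [16, Theorem 2]). *Given a set $P$ of $n$ points in the plane and an integer $1\le k\le\binom n2$, the $k$-th smallest interpoint distance of $P$ can be computed deterministically in $O(n^{4/3}\log n)$ time.*

Distances are counted with multiplicity, and ties are allowed. As in earlier work, the model is the real RAM, and geometric primitives of constant size take constant time.

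**Previous results.** Chazelle [4] gave the first subquadratic algorithm. The deterministic bound was improved to $O(n^{3/2}\log^{5/2}n)$ by Agarwal, Aronov, Sharir and Suri [1], to $O(n^{4/3}\log^{8/3}n)$ by Goodrich [10], and to $O(n^{4/3}\log^2 n)$ by Katz and Sharir [11]. Chan and Zheng [3] achieved $O(n^{4/3})$ expected time with randomization. We know of two proofs of the theorem above.

* Wang and Zhao [16] shrink an interval around the answer in $O(\log n)$ stages. Each stage builds complete bipartite graphs using four nested levels of cuttings and samples their edges with explicit expanders. A further cutting argument shows that the sample is good. The sample is then searched with Wang's $O(n^{4/3})$-time exact counting algorithm [14], which rests on the techniques of Chan and Zheng.
* Wang [15] recently proved the stronger deterministic bound $O(n^{4/3})$. He keeps the prune-and-search framework and adds a three-valued "quasi-decision" procedure, a representation of distances by "capture cells", and $O(\log^* n)$ phases that use the decision-tree framework of [3].

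**What is new.** Our contribution is a simpler algorithm and proof. We do not match the running time of [15].

Suppose that an interval contains the answer and has at most $N$ distances in its interior. To reduce $N$ to $N/4$, it suffices to know the rank of every value in the interval to within $N/16$. We pack the relevant pairs of points, together with at most $N$ others, into products $X\times Y$. We then replace each $Y$ by an approximation of constant size. This estimates all the ranks at once, so we can read off the next interval without testing any value. The cost bound doubles from one round to the next, and the last round dominates.

Compared with [16], this removes the exact counting algorithm, the expanders and their analysis, two of the four levels of cuttings, and the balancing of subproblem sizes. No new tool takes their place, because the deterministic construction of $\varepsilon$-approximations is already a subroutine of the cutting algorithm that both earlier proofs use. The entire proof is in Sections 3 and 4.

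**Credit.** Bracketing the answer between two sample quantiles is due to Floyd and Rivest [9]. Munro and Paterson [13] gave a deterministic multi-pass version, and Chan and Zheng [3] used a randomized version for distances. Counting with gradually increasing accuracy goes back to slope selection [7], and Wang [15] observed that approximate counts suffice for distance selection. Section 3 is the classical primal–dual use of cuttings [5]. It is a pared-down version of [16, Lemma 1], and we prove it in full.

## 2. Three standard tools

All three tools are deterministic. A *cell* is a region of constant complexity that is the closure of a connected open set. A circle *crosses* a cell if it meets the cell's interior.

**Fact A (hierarchical cuttings).** *Given $m$ circles and $1\le s\le m$, one can build in $O(ms)$ time a rooted tree of cells, with bounded degree and depth $O(\log 2s)$, such that:*

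* *the root is the plane, and each inner cell is the union of its children;*
* *each leaf is crossed by at most $m/s$ circles;*
* *the whole tree has $O(ms)$ pairs (circle, cell) in which the circle crosses the cell.*

This is Chazelle's construction [5]. The version for circles is proved in [14, Appendix A of the arXiv version] and is used in this form in [15, 16].

**Fact B (approximations).** *Given a nonempty finite set $Y$ in the plane, one can find in $O(|Y|)$ time a nonempty subset $\tilde Y$ of size $O(1)$ such that every closed disk $D$ satisfies*

$$\left|\,|Y\cap D|-\frac{|Y|}{|\tilde Y|}\,|\tilde Y\cap D|\,\right|\le\frac{|Y|}{32}.$$

This is Matoušek's linear-time construction of $\varepsilon$-approximations [12] (see also [6]) with $\varepsilon=1/32$. It applies to disks because they lift to halfspaces in $\mathbb R^3$.

**Fact C (weighted selection).** *Given a list of numbers with positive weights and a threshold $w>0$, one can find in linear time the least $t$ such that the numbers at most $t$ have total weight at least $w$, or report that there is none.*

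This follows from repeated median finding [2].

## 3. Partitioning the pairs

Write $|xy|$ for the distance between $x$ and $y$. Fix $0\le\alpha<\beta$. The *type* of a pair $(x,y)\in P\times P$ is

* *low* if $|xy|\le\alpha$;
* *middle* if $\alpha<|xy|<\beta$;
* *high* if $|xy|\ge\beta$.

A *block* is a product $X\times Y$ of nonempty subsets of $P$, stored as two lists. Its *size* is $|X|+|Y|$. We label each block low, middle, high or *unresolved*. The first three labels guarantee that all pairs in the block have that type. The last guarantees nothing.

The *circles of $x$* are the two circles centered at $x$ with radii $\alpha+\eta$ and $\beta-\eta$, where $\eta>0$ is infinitesimal. No point $y\in P$ lies on either circle, and the sides on which $y$ lies determine the type of $(x,y)$. As usual [8], $\eta$ is treated symbolically. Each geometric test is an algebraic predicate of constant size, so its outcome for all sufficiently small $\eta$ can be found in constant time.

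**Lemma 1.** *Given a block $X\times Y$ and $r\ge1$, we can partition it in $O(|X|r+|Y|\log n)$ time into labelled blocks $X_i\times Y_i$ such that*

$$\sum_i|X_i|=O(|X|r),\qquad \sum_i|Y_i|=O(|Y|\log n),$$

*and at most $|X||Y|/r$ pairs lie in unresolved blocks.*

*Proof.* Apply Fact A to the $2|X|$ circles of the points of $X$, with $s=2\min(r,|X|)$. Move each $y\in Y$ from the root to a leaf, always choosing one child that contains it. Let $Y_\sigma$ be the set of points that visit the cell $\sigma$.

For each $x\in X$, search the tree from the root, skipping cells with $Y_\sigma=\emptyset$. At a cell $\sigma$ there are three cases.

* If neither circle of $x$ crosses $\sigma$, then all pairs in $\{x\}\times Y_\sigma$ have the same type. Test one pair, and stop at $\sigma$ with its type as the label.
* Otherwise, if $\sigma$ is a leaf, stop at $\sigma$ with the label "unresolved".
* Otherwise, continue in all children of $\sigma$.

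For each cell $\sigma$ and each label, let $X'$ be the set of points that stop at $\sigma$ with that label. Output $X'\times Y_\sigma$ if it is nonempty. The search for $x$ stops exactly once on the path of $y$, so these blocks partition $X\times Y$.

Apart from the root, the search for $x$ visits only children of cells crossed by a circle of $x$. Hence all searches together take $O(|X|r)$ steps. Each $y$ belongs to $O(\log n)$ sets $Y_\sigma$, and each such set is output at most four times. This gives the time bound and the two sums.

Each $y$ reaches one leaf, so it occurs in at most one unresolved block $X'\times Y_\sigma$. If $r\le|X|$, then $|X'|\le 2|X|/s=|X|/r$, which gives the last claim. If $r>|X|$, then $|X'|=1$. In that case we split each unresolved block by type into at most three blocks. This takes $O(|Y|)$ time in total and leaves nothing unresolved. ∎

**Lemma 2.** *Given $r\ge1$, we can partition $P\times P$ in $O(nr\log n)$ time into labelled blocks of total size $O(nr\log n)$, such that at most $n^2/r^2$ pairs lie in unresolved blocks.*

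*Proof.* Apply Lemma 1 to $P\times P$. Then apply it to each unresolved block $X_i\times Y_i$, with the roles of the two sides exchanged. The time and output size of the second step are

$$O\Big(\sum_i\big(|Y_i|\,r+|X_i|\log n\big)\Big)=O(nr\log n).$$

Each step reduces the number of unresolved pairs by a factor of at least $r$. ∎

## 4. Proof of the theorem

We work with all $n^2$ ordered pairs. Let $F(t)$ be the number of pairs $(x,y)\in P\times P$ with $|xy|\le t$, and put $K=n+2k$. There are $n$ pairs $(x,x)$, and every interpoint distance is counted twice. The answer is therefore

$$\delta=\min\{t:F(t)\ge K\}.$$

### The algorithm

Start with $N=n^2$, $\alpha=0$ and $\beta=1+2\max_{y\in P}|py|$, where $p$ is any point of $P$. While $\alpha<\beta$, perform the following round. Call the round *final* if $N\le n^{4/3}$.

1. **Partition.** Apply Lemma 2 with $r=n/\sqrt N$. Let $L$ be the number of pairs in low blocks. Discard the low and high blocks.

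2. **Sample.** For each remaining block $X\times Y$, compute $\tilde Y$ by Fact B, and set $E=N/16$. In a final round, instead take $\tilde Y=Y$ and $E=0$. List the pairs of each $X\times\tilde Y$, giving each the weight $|Y|/|\tilde Y|$. This list defines the functions

$$G(t)=L+\text{total weight of the listed pairs with }|xy|\le t,$$

$$Q(j)=\min\big(\{t\ge\alpha:G(t)\ge j\}\cup\{\beta\}\big).$$

3. **Shrink.** Compute $\alpha'=Q(K-E)$ and $\beta'=Q(K+E)$. Replace $(\alpha,\beta,N)$ by $(\alpha',\beta',N/4)$.

When $\alpha=\beta$, return this value.

### Correctness

**Lemma 3.** *The algorithm maintains the following invariant: $\alpha\le\delta\le\beta$, and at most $N$ pairs have distance strictly between $\alpha$ and $\beta$.*

*Proof.* The invariant holds initially, since $\beta$ exceeds the diameter of $P$. Suppose it holds at the start of a round. The blocks remaining after step 1 contain at most $2N$ pairs: at most $N$ in middle blocks by the invariant, and at most $N$ in unresolved blocks by Lemma 2. We claim that

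$$|F(t)-G(t)|\le E\qquad\text{for all }t\in[\alpha,\beta).\tag{1}$$

For such $t$, both functions count all pairs in low blocks and no pairs in high blocks. In a final round they also agree on the remaining blocks. In any other round, consider a remaining block $X\times Y$, and apply Fact B to the disk of radius $t$ around each $x\in X$. The contributions of this block to $F(t)$ and $G(t)$ differ by at most $|X||Y|/32$. The total difference is thus at most $2N/32=E$, proving (1).

We now check the invariant for $\alpha'$ and $\beta'$, both of which lie in $[\alpha,\beta]$.

*Lower end.* If $\delta=\beta$, then $\alpha'\le\delta$. Otherwise (1) gives $G(\delta)\ge F(\delta)-E\ge K-E$, so again $\alpha'\le\delta$.

*Upper end.* If $\beta'=\beta$, then $\delta\le\beta'$. Otherwise (1) gives $F(\beta')\ge G(\beta')-E\ge K$, so again $\delta\le\beta'$.

*Number of pairs.* Suppose that some distance lies strictly between $\alpha'$ and $\beta'$, and let $t$ be the largest one. Both $\alpha'$ and $t$ lie in $[\alpha,\beta)$. The definition of $Q$ gives $G(\alpha')\ge K-E$ and $G(t)<K+E$. By (1), the number of pairs with distance strictly between $\alpha'$ and $\beta'$ is

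$$F(t)-F(\alpha')\le G(t)-G(\alpha')+2E<4E\le N/4.\tag{2}$$

This proves the lemma. ∎

A final round has $E=0$, so it produces $\alpha'=\beta'$. Hence the algorithm stops, and by Lemma 3 it returns $\delta$.

### Running time

Step 1 takes $O(nr\log n)$ time. In a round that is not final, step 2 spends $O(|X|+|Y|)$ time on a block $X\times Y$, which is $O(nr\log n)$ in total. In a final round it lists at most $2N\le2n^{4/3}$ pairs.

Step 3 takes time linear in the length of the list. Indeed, $Q(j)=\alpha$ if $j\le L$. Otherwise, apply Fact C with $w=j-L$ and clamp the result to $[\alpha,\beta]$, taking $\beta$ if there is no result.

The parameter $r$ takes the values $1,2,4,\dots$, and a round is final as soon as $r\ge n^{1/3}$. These values sum to less than $4n^{1/3}$. The total time is therefore

$$O(n^{4/3})+\sum_r O(nr\log n)=O(n^{4/3}\log n).$$

This proves the theorem. ∎

## 5. Variations

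This section is not needed for the theorem. Lemma 3 holds for any labelled partition with at most $N$ unresolved pairs, and any round may be declared final. This freedom gives three further results.

**A smaller logarithmic factor.** Put $\ell=\log_2 n$. In Lemma 2, the sets $Y_i$ of the unresolved blocks are disjoint, as shown in the proof of Lemma 1. The second step can therefore use the parameter $r\ell$ at the same cost $O(nr\ell)$. It then leaves at most $n^2/(r^2\ell)$ unresolved pairs.

With $r=\max(1,n/\sqrt{N\ell})$, the partition costs $O(n\ell+n^2\sqrt{\ell/N})$. Declare a round final when $N\le n^{4/3}\ell^{1/3}$. Summing over the $O(\ell)$ rounds gives a total time of $O(n^{4/3}\log^{1/3}n)$.

**Two point sets.** Let $|A|=m$ and $|B|=n$ with $2\le m\le n$. To select the $k$-th smallest distance in $A\times B$, take $K=k$ and start with $N=mn$. In Lemma 2, first use the circles of $A$ with parameter $rn/m$, and then exchange sides and use parameter $r$. This costs $O(nr\log n)$ and leaves at most $m^2/r^2$ unresolved pairs. Take $r=\max(1,m/\sqrt N)$, and declare a round final when $N\le(mn)^{2/3}$. The total time is $O((mn)^{2/3}\log n+n\log^2n)$.

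If $n>m^2$, the first step has $s=2m$ and leaves nothing unresolved. A round then costs only $O(m^2+n\log m)=O(n\log m)$. If $n\le m^2$, then $\log n\le2\log m$. In both cases the time is $O(((mn)^{2/3}+n\log m)\log n)$, which is the bipartite bound of [16].

**Searching with a given test.** Suppose that $\delta$ is an unknown interpoint distance, and that a given procedure decides whether $\delta\le t$ in time $T$. In a round that is not final, compute $Q(L+iE)$ for $i=0,\dots,33$. These values run from $\alpha$ to $\beta$, because $L\le G\le L+32E$. With $O(1)$ tests, find two consecutive values that bracket $\delta$, and take them as $\alpha'$ and $\beta'$. The calculation in (2) shows that fewer than $3E<N/4$ pairs lie strictly between them.

In the final round, use median finding to binary search among $\alpha$, $\beta$ and the listed distances. The tests add $O(T\log n)$ to any of the bounds above. This recovers the deterministic optimization framework of [16, Theorem 4].
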